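\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Id}{{\rm Id}}

\title{A Short Proof of the Embedding Theorem\\ for Generator Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iovanov proved that every coalgebra embeds in a coalgebra which generates its right comodules. By a second construction, he showed that connectedness can be preserved when the field is algebraically closed. We obtain both results from one short construction, which works over any field and leaves the coradical unchanged. We also give a short proof of his criterion for a generator coalgebra to be quasi-co-Frobenius, with finite Loewy length weakened to the existence of a maximal subcomodule.
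\end{abstract}

\section{Introduction}

A ring is a projective generator for its modules, and asking that it also be an injective cogenerator leads to the pseudo-Frobenius rings. For coalgebras the roles are reversed: a coalgebra is an injective cogenerator for its comodules, while projectivity and generation are restrictions. This note concerns the relation between these two restrictions.

We work over an arbitrary field $K$ and refer to \cite{DNR} for the basic theory. Comultiplications and right coactions are written $\Delta(c)=c_1\otimes c_2$ and $\rho(m)=m_0\otimes m_1$, with summation understood. The \emph{coradical} of a coalgebra $C$ is the sum of its simple subcoalgebras. The coalgebra is \emph{colocal} if its coradical is simple, and \emph{connected} if its coradical has dimension one. It satisfies the \emph{right generating condition} if each right $C$-comodule is a quotient of a direct sum of copies of $C$. It is \emph{right quasi-co-Frobenius} (right QcF) if it embeds in a free right $C^*$-module, and \emph{right semiperfect} if the injective envelopes of its simple left comodules are finite dimensional. These notions are linked by the following result (see \cite{GN} and \cite[Section 3.3]{DNR}).

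\begin{theorem}\label{known}
A coalgebra is right QcF if and only if it is projective as a left comodule over itself. Such a coalgebra is right semiperfect and satisfies the right generating condition.
\end{theorem}

N\u{a}st\u{a}sescu, Torrecillas and Van Oystaeyen \cite{NTvO} asked whether the right generating condition forces a coalgebra to be right QcF, and proved that it does when the coradical filtration is finite. Negative answers were given by Iovanov \cite{Io} and by Haim and Torrecillas \cite{HT}. The main theorem of \cite{Io} embeds any coalgebra $C$ in a coalgebra $C_\infty$ which has each of its finite dimensional right comodules as a quotient. If $C$ is connected and $K$ is algebraically closed, $C_\infty$ may be taken connected \cite[Theorems 4.2 and 4.9, Remark 4.11]{Io}. We prove the following stronger statement (Theorem \ref{main}).

\medskip
\noindent($*$) \emph{Over any field, every coalgebra $C$ is a subcoalgebra of a coalgebra $C_\infty$ with the same coradical, such that every finite dimensional right $C_\infty$-comodule is isomorphic to a direct summand of $C_\infty/C$.}
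\medskip

Both earlier proofs enlarge $C$ countably many times. In \cite{Io}, each finite dimensional comodule is adjoined together with the coalgebra dual to its endomorphism algebra. This enlarges the coradical, so the connected case needs a second construction. There one restricts to indecomposable comodules, uses algebraic closure to see that the added coalgebras are connected, identifies their grouplikes by factoring out a coideal, and checks that the dual algebra of the quotient is local. The construction in \cite{HT} applies to subcoalgebras of path coalgebras. It adds vertices and arrows, and generation is proved by computing annihilators so as to embed finite dimensional comodules in free modules.

We keep the countable iteration, and we take from \cite{Io} the idea of adjoining all finite dimensional comodules at each step. The simplification is that the left coaction on what is adjoined need have nothing to do with the right one. We supply it by tensoring with one fixed left coideal of the original coalgebra $C$, and form the trivial coextension in the sense of \cite[Section 4]{CDN}. No new simple subcoalgebra then appears, and factoring out $C$ removes all the left coactions at once. Endomorphism algebras, indecomposable decompositions, quotient coalgebras and dual algebras are not needed.

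The proof of ($*$) is in Section \ref{construction}; it uses only the definitions and can be read on its own. Sections \ref{prelim} and \ref{generating} give a short proof of the other principal result of \cite{Io}, which describes when the generating condition does imply the QcF property.

\section{Loewy length and duals of comodules}\label{prelim}

We collect the standard facts needed in Section \ref{generating}; see \cite[Chapters 2 and 3]{DNR}. Let $A=C^*$ be the dual algebra. Right comodules are left $A$-modules and left comodules are right $A$-modules, with the same subobjects and morphisms. A comodule is the directed union of its finite dimensional subcomodules, so its socle is essential. On either side, $C$ is a direct sum of injective envelopes $E(S)$ of simple comodules $S$, and every simple comodule occurs up to isomorphism.

If $N$ is a left comodule, then $N^*$ is a left $A$-module by $(au)(x)=u(xa)$, and symmetrically for right comodules. For $N=C$ this gives the regular module $A$. On finite dimensional objects it gives a duality between left and right comodules. In particular, if $Q$ is a finite dimensional direct summand of the right comodule $C$ and has simple socle, then $Q^*$ is a direct summand of $A_A$ and has a unique maximal submodule.

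The Loewy series of a comodule $M$ is given by $L_0=0$ and $L_{n+1}/L_n={\rm soc}(M/L_n)$, and $M$ has \emph{finite Loewy length} if $L_n=M$ for some $n$. For $M=C$ the terms $L_1,L_2,\dots$ form the coradical filtration. A nonzero comodule of finite Loewy length has a nonzero semisimple quotient, and hence a maximal subcomodule.

\section{The generating condition and QcF coalgebras}\label{generating}

The next proposition replaces \cite[Propositions 3.2 and 3.3]{Io}. As there, we show that a suitable map from an indecomposable injective comodule is an isomorphism. A minimal left ideal of $A$ finds this map without any counting of Loewy lengths.

\begin{proposition}\label{maximal}
Let $C$ satisfy the right generating condition, and let $E$ be the injective envelope of a simple left comodule. If $E$ has a maximal subcomodule $H$, then $E$ is finite dimensional and isomorphic to a direct summand of $A_A$.
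\end{proposition}
\begin{proof}
Write $C=E\oplus E'$ as left comodules. The functionals vanishing on $H\oplus E'$ form a left ideal $I\simeq(E/H)^*$ of $A$, which is a simple module. Fix $x\in E\setminus H$, and let $N$ be any finite dimensional subcomodule of $E$ containing $x$. Some $a\in I$ has $a(x)\neq0$. Then $a\cdot(\varepsilon|_N)=a|_N\neq0$, so $IN^*\neq0$.

By the generating condition, $N^*$ is a sum of images of morphisms $f:Q\to N^*$, where each $Q$ is a direct summand of the right comodule $C$ with simple socle. For one of them, $f(IQ)=If(Q)\neq0$. Now $IQ=\sum_{q\in Q}Iq$ is a sum of images of the simple module $I$, so it lies in the socle of $Q$. This socle is simple and essential, and therefore $f$ is injective. Since $Q$ is an injective comodule, $f$ splits. But $N$ has simple socle, so $N$ and $N^*$ are indecomposable. Hence $f$ is an isomorphism.

Thus $N\simeq Q^*$ is isomorphic to a direct summand of $A_A$ and has a unique maximal submodule. That submodule is $N\cap H$, because $N/(N\cap H)\simeq E/H$. It does not contain $x$, so $N=xA$. Since $E$ is the union of all such $N$, we conclude that $E=xA=N$.
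\end{proof}

Without condition (iv), the following is \cite[Theorem 3.4]{Io}.

\begin{theorem}\label{criterion}
If $C$ satisfies the right generating condition, the following are equivalent:\\
(i) $C$ is right QcF;\\
(ii) $C$ is right semiperfect;\\
(iii) $E(S)$ has finite Loewy length for each simple left comodule $S$;\\
(iv) $E(S)$ has a maximal subcomodule for each simple left comodule $S$.\\
All four hold when the coradical filtration of $C$ is finite.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is part of Theorem \ref{known}, (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(iv) was noted in Section \ref{prelim}. Under (iv), each $E(S)$ embeds in $A_A$ by Proposition \ref{maximal}. As $C$ is a direct sum of such comodules, (i) follows. Finally, a finite coradical filtration gives (iii), since each $E(S)$ is a direct summand of $C$.
\end{proof}

\section{A general construction}\label{construction}

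Statement ($*$) is trivial for $C=0$, so let $C\neq0$. Fix a nonzero left coideal $V$ of $C$, that is, a nonzero subspace with $\Delta(V)\subseteq C\otimes V$. One may always take $V=C$.

Let $B$ be a coalgebra containing $C$ as a subcoalgebra, and let $M$ be a right $B$-comodule. Put
$$B[M]=B\oplus(V\otimes M),$$
and write $[v,m]$ for the element $v\otimes m$ of the second summand. Extend the comultiplication and counit of $B$ by
\begin{equation}\label{delta}
\Delta[v,m]=v_1\otimes[v_2,m]+[v,m_0]\otimes m_1,\qquad \varepsilon[v,m]=0.
\end{equation}
If $V=Kg$ for a grouplike $g$, this is just $B\oplus M$ with $\Delta(m)=g\otimes m+\rho(m)$.

\begin{proposition}\label{step}
$B[M]$ is a coalgebra, and its subcoalgebra $B$ contains all its simple subcoalgebras.
\end{proposition}
\begin{proof}
Both $(\Delta\otimes\Id)\Delta$ and $(\Id\otimes\Delta)\Delta$ send $[v,m]$ to
$$v_1\otimes v_2\otimes[v_3,m]+v_1\otimes[v_2,m_0]\otimes m_1+[v,m_0]\otimes m_1\otimes m_2,$$
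and the counit identities read $\varepsilon(v_1)[v_2,m]=[v,m]=[v,m_0]\varepsilon(m_1)$. So $B[M]$ is a coalgebra.

Let $\pi:B[M]\to B[M]/B$ be the quotient map. By (\ref{delta}), $(\pi\otimes\pi)\Delta=0$. If a simple subcoalgebra $F$ were not contained in $B$, we would have $F\cap B=0$. Then $\pi\otimes\pi$ would be injective on $F\otimes F$, giving $\Delta(F)=0$. This contradicts the counit identity.
\end{proof}

Set $C^{(0)}=C$. Given $C^{(n)}$, let $M_n$ be the direct sum of a set of representatives of the isomorphism classes of finite dimensional right $C^{(n)}$-comodules, and put $C^{(n+1)}=C^{(n)}[M_n]$. The union of this chain is the coalgebra
$$C_\infty=C\oplus\bigoplus_{n\geq0}(V\otimes M_n).$$

\begin{theorem}\label{main}
The coalgebras $C\subseteq C_\infty$ have the same coradical, and every finite dimensional right $C_\infty$-comodule is isomorphic to a direct summand of $C_\infty/C$, hence is a quotient of $C_\infty$. In particular, $C_\infty$ satisfies the right generating condition, and it is colocal or connected whenever $C$ is.
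\end{theorem}
\begin{proof}
A simple subcoalgebra of $C_\infty$ has nonzero intersection with some $C^{(n)}$, so it lies in $C^{(n)}$. By Proposition \ref{step}, applied $n$ times, it lies in $C$. Thus the coradicals agree.

At every stage, the factor $v_1$ in (\ref{delta}) belongs to $C$. The right coaction on $C_\infty/C$ is therefore $[v,m]\mapsto[v,m_0]\otimes m_1$, which means that
$$C_\infty/C\simeq\bigoplus_{n\geq0}M_n^{\oplus\dim V}$$
as right $C_\infty$-comodules. If $N$ is a finite dimensional right $C_\infty$-comodule, its coaction takes values in $N\otimes C^{(n)}$ for some $n$. So $N$ is isomorphic to a direct summand of $M_n$, and hence of $C_\infty/C$. The generating condition follows because finite dimensional subcomodules span every comodule.
\end{proof}

We recover the counterexamples of \cite{Io} to the question of \cite{NTvO}, with the connected ones now available over every field.

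\begin{example}\label{counter}\rm
Suppose that $C$ is not right semiperfect, and let $S$ be a simple left $C$-comodule with $E(S)$ infinite dimensional. Over $C_\infty$, the comodule $E(S)$ is still an essential extension of $S$, so it embeds in the injective envelope of $S$ over $C_\infty$. Thus $C_\infty$ is not right semiperfect. By Theorem \ref{known} it is not right QcF, although it generates its right comodules.

This applies to any infinite dimensional connected $C$, since such a coalgebra is the injective envelope of its coradical. For instance, let $C$ have basis $g,x_1,x_2,\dots$, with $g$ grouplike, $\Delta(x_i)=g\otimes x_i+x_i\otimes g$ and $\varepsilon(x_i)=0$.
\end{example}

\begin{remark}\rm
The iteration cannot in general be stopped at a finite stage. Let $C$ be connected and infinite dimensional, with grouplike $g$, and take $V=Kg$. By (\ref{delta}), each hyperplane of $C^{(n+1)}$ containing $C^{(n)}$ is a maximal left subcomodule. As $C^{(n+1)}$ is connected and infinite dimensional, Proposition \ref{maximal} shows that it does not satisfy the right generating condition.
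\end{remark}

\end{document}
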